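\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\noindent
{\bf Discrete Painlev\'e equations and the Galois groups of the
Yablonskii--Vorob'ev polynomials}

\begin{quote}\small
The Yablonskii--Vorob'ev polynomials $Q_n$ are the $\tau$-functions of the
rational solutions of Painlev\'e II, and can be written as averages over
$U(n)$. Their recurrences in the rank $n$ are run modulo primes and combined
with real and $p$-adic estimates for the zeros. This determines the Galois
group of $Q_n$ for all sufficiently large $n$. As a polynomial in $z^3$, with
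a trivial factor removed, $Q_n$ has the full symmetric group $S_M$,
$M=\lfloor n(n+1)/6\rfloor$. As a polynomial in $z$ it has the group
$C_3\wr S_M$ over the field of cube roots of unity.
\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
\subsection{Motivations and objectives}
Forrester and Witte \cite{FW03} showed how to generate certain averages over
$U(n)$ by recurrence in the rank $n$. Each average is a $\tau$-function of a
Painlev\'e system. A Toda equation expresses $\tau_{n+1}\tau_{n-1}/\tau_n^2$
through auxiliary quantities, and these satisfy a discrete Painlev\'e equation.
In \cite{FW03} the recurrences serve to compute eigenvalue distributions.
We consider an arithmetic problem for the PII system,
which is not treated there. It has recurrences of the same kind, which give the
preliminary facts of Section 2.

The Yablonskii--Vorob'ev polynomials are defined by
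\begin{equation}\label{Q}
Q_{n+1}Q_{n-1}=zQ_n^2-4\big(Q_nQ_n''-(Q_n')^2\big),\qquad Q_0=1,\quad Q_1=z .
\end{equation}
The function $(\log Q_{n-1}/Q_n)'$ is the rational solution of
$q''=2q^3+zq+n$. Put
$$
N=N_n=\tfrac12n(n+1),\qquad M=\lfloor N/3\rfloor,\qquad
\epsilon=N-3M,\qquad \zeta=e^{2\pi i/3},
$$
so that $\epsilon=1$ if $n\equiv1\pmod 3$ and $\epsilon=0$ otherwise. Then
$Q_n/z^\epsilon$ is a polynomial of degree $M$ in $z^3$. Its Galois group over
$\qq(\zeta)$ is therefore contained in the wreath product $C_3\wr S_M$. Our
objective is to decide whether the zeros obey any further algebraic constraint.

Even the transitivity of this group is an old question. Kametaka \cite{Ka85}
conjectured that $Q_n/z^\epsilon$ is irreducible, and verified this for
$n\le23$. Roffelsen \cite{Rf10} proved that the nonzero zeros are irrational.
Kaneko and Ochiai \cite{KO03} found the lowest coefficient and the reductions
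modulo primes. Roberts \cite{Ro02} evaluated the discriminant, which involves
only primes below $2n$ although the degree is of order $n^2$. For the Legendre
polynomials, irreducibility has recently been proved by Deng \cite{De26}
through real and $p$-adic estimates of a resultant, and the Galois groups have
been found by Nguyen-Dang \cite{ND26}. We know of no determination of the
Galois group of $Q_n$ for infinitely many $n$.

\begin{thm}
There is an $n_0$ such that for all $n\ge n_0$ the following hold.
\begin{enumerate}
\item[(i)] As a polynomial in $z^3$, $Q_n/z^\epsilon$ has Galois group $S_M$
over $\qq$.
\item[(ii)] As a polynomial in $z$, it has Galois group $C_3\wr S_M$ over
$\qq(\zeta)$. Its splitting field has degree $2\cdot3^M M!$ over $\qq$.
\end{enumerate}
\end{thm}

No irreducibility statement is assumed. We do not compute $n_0$, so finitely
many values of $n$ are left undecided.

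\subsection{Strategy}
Let $p=2n+1-2\omega$ be a prime a little below $2n$. At the rank $(p-1)/2$ a
coefficient of the discrete Painlev\'e equation vanishes modulo $p$, and the
recurrence retraces its steps. As a result $p\omega$ of the zeros fall into one
$p$-adic cluster. This supplies Galois elements of order $p$ with small support,
as in Schur's method (see \cite{Co87}). The main task is then to show that the
group is primitive.

Let $F$ be the set of zeros belonging to an orbit or to a large block. We attach
an algebraic integer $c_0(a)$ to each zero $a$, and consider sums over $F$
weighted by $a\,c_0(a)^2$. Their size is essentially at most $(\pi n/4)^{2n/3}$.
Their divisibility is close to that of a multiple of an integer of size
$(en/3)^{2n/3}$. Since $3\pi<4e$, they vanish. It follows that $z$ times the
indicator function of $F$ is a polynomial of unusually low degree in two natural
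coordinates. Modulo $p$, this forces $F$ to contain all of the cluster or none
of it, which contradicts an equidistribution inequality.

Three general ideas are borrowed. The use of a prime to bound from below the
degree of a two-valued polynomial is due to von zur Gathen and Roche
\cite{GR97}. The equidistribution inequality is a case of the adelic energy
method \cite{FR06}. The $p$-adic estimate of $c_0(a)$ is modelled on Dwork's
treatment of exponentials \cite{DGS94}.

\subsection{Paper outline}
Section 2 derives what we need from the recurrences. Section 3 defines and
estimates $c_0(a)$. Section 4 describes the clusters, and Section 5 treats the
sums. The Theorem is proved in Section 6, and some consequences are noted in
Section 7.

\section{The $\tau$-function sequence $\{\tau_n(z)\}_{n=0,1,\dots}$}
Put $\tau_n(z)=4^{-N/3}Q_n(4^{1/3}z)$ and $\tau_{-1-n}=\tau_n$. Let
$$
\theta(\lambda)=z\lambda-\tfrac13\lambda^3,\qquad
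e^{\theta(\lambda)}=\sum_{k\ge0}h_k(z)\lambda^k,\qquad
\mu_n=\prod_{k=1}^n(2k-1)!!,
$$
with $h_k=0$ for $k<0$. We recall the following from
\cite{FOU00,KaO96,KO03,Ta00}. The polynomial $\tau_n$ is monic of degree $N$,
has simple zeros, and is coprime to $\tau_{n-1}$. It has the form
$\tau_n=z^\epsilon T_n(z^3)$ with $T_n\in\zz[x]$, and
\begin{equation}\label{det}
\tau_n=\mu_n\det[h_{2i-j}(z)]_{i,j=1,\dots,n}
=\mu_n\Big\langle\prod_{l=1}^n\frac{e^{\theta(\lambda_l)}}{\lambda_l}
\prod_{j<k}\Big(\frac1{\lambda_j}+\frac1{\lambda_k}\Big)\Big\rangle_{U(n)} .
\end{equation}
The second equality is the orthogonality of Schur functions, applied to the
staircase partition. With $q_n=(\log\tau_{n-1}/\tau_n)'$, the recurrences in
the rank are
\begin{gather}
u_n:=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}=z-(\log\tau_n)'',\label{toda}\\
u_n+u_{n-1}=2z+q_n^2,\qquad q_{n+1}+q_n=-\frac{2n+1}{u_n},\label{dP}
\end{gather}
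with $q_0=0$ and $u_0=z$. The pair (\ref{dP}) is the alternate discrete
Painlev\'e I equation. Its second member can be written
\begin{equation}\label{wr}
\tau_{n+1}'\tau_{n-1}-\tau_{n+1}\tau_{n-1}'=(2n+1)\tau_n^2 .
\end{equation}

For each prime $p$ fix a valuation $v=v_p$ of $\overline\qq$ with $v(p)=1$,
and let $I_p$ be its inertia group. An element fixed by $I_p$ has integer
valuation. Let $\cZ$ be the set of zeros of $\tau_n$. All implied constants
below are absolute.

\begin{prop}\label{p1}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] Every $a\in\cZ$ satisfies $|a|<2n^2$.
\item[(b)] Let $p\ge5$, and define $m=m_p$ by letting $m+\frac12$ be the
distance from $n+\frac12$ to $p\zz$. Then
$\tau_n\equiv z^{N_n-N_m}\tau_m\pmod p$.
\item[(c)] Let $p=2n+1-2\omega$ be a prime with $n<p<2n$. Then
$v(T_n(0))=\omega$. If $\omega$ is odd, so is $v(\disc T_n)$.
\end{enumerate}
\end{prop}

\noindent Proof.\quad
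(a) For $|z|\ge2n^2$ and $j<n$, induction in (\ref{dP}) gives
$|q_j|\le2j^2/|z|$ and $|u_j-z|\le\sum_{i\le j}|q_i|^2\le|z|/2$. Hence
$\tau_{j+1}/\tau_j=u_0\cdots u_j$ is finite and nonzero.

(b) This is due to Kaneko and Ochiai \cite{KO03}. The recurrences give a short
proof. Work in $\mathbb F_p(z)$ and put $h=(p-1)/2$. By (\ref{wr}),
$\rho=\tau_{h+1}/\tau_{h-1}$ has derivative zero. So the sequences
$\tau_{h+j}$ and $\rho^j\tau_{h-j}$ both satisfy (\ref{toda}) in $j$. They agree
for $j=0,1$, and therefore for all $j\ge0$. The case $j=h$ shows that $\rho$ is
a polynomial. It is monic of degree $p$, has derivative zero, and is a power of
$z$ times a function of $z^3$. Thus $\rho=z^p$. Repeated use of this reflection
and of $\tau_{-1-j}=\tau_j$ gives (b).

(c) By \cite[Th.~1]{KO03}, $T_n(0)$ is
$\pm\mu_n/(\mu_{k_1}\mu_{k_2}\mu_{k_3})$ times a power of $3$, where each
$k_i\le(n+1)/3$. So $v(T_n(0))=v(\mu_n)=\omega$.

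Now take (\ref{wr}) with $n-1$ in place of $n$. Form its product over the zeros
of $\tau_n$, then over the zeros of $\tau_{n-2}$, and divide. This shows that
$\disc\tau_n/\disc\tau_{n-2}$ is $\pm(2n-1)^{2n-1}$ times a rational square.
So $\pm\disc\tau_n$ is $(2n-1)(2n-5)(2n-9)\cdots$ times a square (compare
\cite{Ro02}). Its valuation is odd when $\omega$ is odd. Finally,
$\disc\tau_n=\pm27^MT_n(0)^{2+2\epsilon}(\disc T_n)^3$.
\hfill$\square$

\section{The polynomials $\{P_a(\lambda)\}_{a\in\cZ}$}
In this section $n\ge2$, and $z=a\in\cZ$ in $\theta$. The vanishing of
(\ref{det}) makes a Pad\'e problem degenerate. Related descriptions of the zeros
appear in \cite{BB14,BCG22}. Proposition \ref{p1}(a) is also valid for $n=2$.

\begin{prop}\label{p2}
There is a unique monic polynomial
$$
P_a(\lambda)=\sum_{j=0}^{n-1}c_j(a)\lambda^j=\prod_{r=1}^{n-1}(\lambda-\lambda_r)
$$
such that $y_a=P_ae^\theta$ contains no odd power of $\lambda$ below
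$\lambda^{2n+1}$. We have $c_0\ne0$ and
\begin{equation}\label{f}
f(\lambda):=2\theta'(\lambda)+\sum_r\Big(\frac1{\lambda-\lambda_r}
-\frac1{\lambda+\lambda_r}\Big)
=\frac{2(-1)^n\lambda^{2n}}{P_a(\lambda)P_a(-\lambda)} .
\end{equation}
With $w=w_a:=c_{n-2}(a)$, also
\begin{equation}\label{ode}
\lambda y_a''-2ny_a'=\lambda\big((\theta')^2+2w\big)y_a .
\end{equation}
\end{prop}

\noindent Proof.\quad
By (\ref{det}) there is a nonzero $P$ of degree at most $n-1$ such that
$y=Pe^\theta$ has the stated property. The Wronskian
$$
\Delta=y'(\lambda)y(-\lambda)+y(\lambda)y'(-\lambda)
=P'(\lambda)P(-\lambda)+P(\lambda)P'(-\lambda)+2\theta'P(\lambda)P(-\lambda)
$$
is a polynomial of degree exactly $2\deg P+2$. Splitting $y$ into even and odd
parts shows that $\Delta=O(\lambda^{2n})$, and that $\Delta=O(\lambda^{2n+2})$
if $P(0)=0$. So $\deg P=n-1$ and $P(0)\ne0$. In particular $P$ is unique up to
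a factor. For monic $P$ we get $\Delta=2(-1)^n\lambda^{2n}$, which is (\ref{f}).

Put $Y=\lambda y''-2ny'$. The identity $\lambda\Delta'=2n\Delta$ says that the
rational function $Y/y$ is odd. It has no poles, since a common zero of
$P(\lambda)$ and $P(-\lambda)$ would be a zero of $\Delta$. Moreover
$Y/y-\lambda(\theta')^2=O(\lambda^2)$ at infinity. This gives (\ref{ode}) for
some constant $w$. In terms of coefficients, (\ref{ode}) reads
\begin{equation}\label{rec}
(k+1)(2n-k)c_{k+1}=2a(k-n)c_k-2wc_{k-1}+2(n+1-k)c_{k-2},
\end{equation}
and $k=n$ gives $w=c_{n-2}$.
\hfill$\square$

\smallskip
By uniqueness, $P_a$ has coefficients in $\qq(a)$, its formation commutes with
Galois conjugation, and
\begin{equation}\label{rot}
P_{\zeta a}(\lambda)=\zeta^{1-n}P_a(\zeta\lambda),\qquad w_{\zeta a}=\zeta^2w_a .
\end{equation}
Apply (\ref{rec}) with $|c_{k-1}|$ maximal and use $|a|<2n^2$. Then solve
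(\ref{rec}) downwards from $c_{n-1}=1$. This gives
\begin{equation}\label{crude}
|w_a|\le4n^3,\qquad |c_{n-1-j}(a)|\le(7n^3)^j .
\end{equation}
For $c_0$ we need much sharper estimates.

\begin{prop}\label{p3}
The $c_j(a)$ are algebraic integers. For $p$ odd and any integer $s\ge1$,
\begin{equation}\label{padic}
2v(c_0(a))\ge\frac{(2n+1)(1-p^{-s})}{3(p-1)}-s .
\end{equation}
For $5\le p<2n$ we also have $v(a\,c_0(a))>0$.
\end{prop}

\noindent Proof.\quad
Let $\sigma$ be rational and different from every $v(\lambda_r)$. Let
$v_\sigma$ be the Gauss valuation,
$v_\sigma(\sum b_k\lambda^k)=\min_k(v(b_k)+k\sigma)$, and put
$\nu=v_\sigma(\lambda f/2)$. By (\ref{f}),
\begin{equation}\label{gauss}
2v(c_0)\ge2v_\sigma(P_a)=(2n+1)\sigma-\nu .
\end{equation}
Choose $t$ with $v(t)=\sigma$. Put $\eta_r=t/\lambda_r$ for those $r$ with
$v(\lambda_r)<\sigma$, so that $v(\eta_r)>0$. Expand $\lambda f/2$ in a Laurent
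series on the circle $v(\lambda)=\sigma$. For odd $k>0$ the coefficient of
$(\lambda/t)^k$ is
$$
A_k=at\,\delta_{k,1}-t^3\delta_{k,3}-\sum\eta_r^k,
$$
and $\nu\le v(A_k)$. For $\sigma<0$ this gives $\nu\le3\sigma$, so
$v_\sigma(P_a)\ge(n-1)\sigma$. Letting $\sigma\to0$ proves integrality at every
prime.

Now let $p$ be odd and $\sigma>0$. Take either $k=3$ and $\alpha=3\sigma$, or,
if $p\ge5$ and $v(a)=0$, take $k=1$ and $\alpha=\sigma$. We claim that
\begin{equation}\label{claim}
\alpha<\frac{1-p^{-s}}{p-1}\quad\Longrightarrow\quad\nu<s .
\end{equation}
Suppose instead that $\nu\ge s$, and put $g_i=\sum\eta_r^{kp^i}$. Then
$v(g_0)=\alpha$, and $v(g_i)\ge s$ for $1\le i\le s$. By the addition law for
Witt vectors \cite[Ch.~II, \S6]{Se79}, there are integer polynomials $W_j$ in
the $\eta_r$ with $g_i=\sum_{j\le i}p^jW_j^{p^{i-j}}$.

Define $\alpha_0=\alpha$ and $\alpha_{i+1}=p\alpha_i-1$. Then every
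$\alpha_i<1$, and $\alpha_s<0$. We show by induction that $v(W_i)=\alpha_i$ for
$i\le s$. The terms $j<i$ of $g_i$ have valuations $j+p^{i-j}\alpha_j$. These
decrease strictly with $j$, and the last is $i+\alpha_i<s$. Hence
$v(p^iW_i)=i+\alpha_i$, as required. But then $v(W_s)<0$, which is impossible.

Insert (\ref{claim}) in (\ref{gauss}) and let $\alpha$ increase to its bound.
The case $k=3$ gives (\ref{padic}). The case $k=s=1$ gives
$2v(c_0)\ge(2n+1)/p-1>0$ when $v(a)=0$ and $5\le p<2n$.
\hfill$\square$

\begin{prop}\label{p4}
We have $|c_0(a)|^2\ll n^2(\pi n/4)^{2n/3}$.
\end{prop}

\noindent Proof.\quad
Choose a regular value $\delta\in[n^{-2},2n^{-2}]$ of $|f|$. The set
$\{|f|<\delta\}$ is bounded. It is connected, because $0$ is the only zero of
$f$. Let the Jordan curve $\Gamma$ be its outer boundary, and let $\rho$ be the
logarithmic capacity of $\Gamma$.

Let $\psi$ map the unit disc conformally onto the interior of $\Gamma$, with
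$\psi(0)=0$. The function $s^{2n}/f(\psi(s))$ is holomorphic in the disc and has
modulus $1/\delta$ on its boundary. Evaluating it at $0$ gives
$|c_0|^2\le(2/\delta)|\psi'(0)|^{2n}$. The area inside $\Gamma$ lies between
$\pi|\psi'(0)|^2$ and $\pi\rho^2$. Therefore $|c_0|^2\le2n^2\rho^{2n}$.

To bound $\rho$, let $\chi(\lambda)=\lambda/\rho+O(1)$ map the exterior of
$\Gamma$ onto that of the unit circle, and put
$$
H(\lambda)=\arctan\big((1-1/n)\chi(\lambda)^{-3}\big).
$$
Then $|\operatorname{Re}H|<\pi/4$ and $|H|\le\log2n$. At infinity,
$H=(1-1/n)\rho^3\lambda^{-3}+O(\lambda^{-4})$ and $f=-2\lambda^2+O(1)$. Apply
the residue theorem to $Hf$ outside $\Gamma$ and take real parts. By (\ref{f}),
$$
2\Big(1-\frac1n\Big)\rho^3\le\frac\pi4\,(2n-2)
+\frac{\delta\log2n}{2\pi}\,\operatorname{length}(\Gamma).
$$
The curve $\Gamma$ has diameter at most $4\rho$ and lies on a bounded real
algebraic curve of degree $4n$. So it meets each horizontal or vertical line at
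most $4n$ times, and its length is at most $32n\rho$. Hence
$\rho^3\le\pi n/4+O(1)$.
\hfill$\square$

\smallskip
Give the variables $z$ and $w$ the \emph{weights} $1$ and $2$. Solving
(\ref{rec}) upwards from $C_0=1$, with $z$ in place of $a$, defines polynomials
$C_j(z,w)\in\qq[z,w]$ for $j\le n-1$. They satisfy
$c_j(a)=c_0(a)C_j(a,w_a)$. Each monomial of $C_j$ has weight at most $j$ and
congruent to $j$ modulo $3$. Define
\begin{equation}\label{K}
K(z,w;z',w')=\sum_{i,j=0}^{n-1}(-1)^{n-1+j}C_i(z,w)C_j(z',w')
\frac{(z-z')^k}{(k+1)!},\qquad k:=2n-2-i-j .
\end{equation}
Its monomials have total weight at most $2n-2$ and congruent to $2n-2$ modulo
$3$.

\begin{prop}\label{p5}
For $a,b\in\cZ$,
\begin{equation}\label{rep}
c_0(b)^2K(a,w_a;b,w_b)=\delta_{a,b}.
\end{equation}
If $a\ne b$, then $|a-b|\ge1/(11n^3)$ and $0\le v_p(a-b)\le1/(p-1)$ for all
$p$. Moreover $v_p(a-b)=0$ for $p\ge2n$.
\end{prop}

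\noindent Proof.\quad
Write $P_a(\lambda)P_b(-\lambda)=\sum_kR_k\lambda^{2n-2-k}$ and $x=a-b$. The
coefficient of $\lambda^{2n-1}$ in
$y_a(\lambda)y_b(-\lambda)=P_a(\lambda)P_b(-\lambda)e^{x\lambda}$ is zero. Thus
\begin{equation}\label{sep}
\sum_{k=0}^{2n-2}\frac{R_kx^k}{(k+1)!}=0\qquad(a\ne b).
\end{equation}
For $a=b$ the sum is $R_0=(-1)^{n-1}$. This proves (\ref{rep}).

By (\ref{crude}), $|R_k|\le(k+1)(7n^3)^k$, so (\ref{sep}) forces
$e^{7n^3|x|}\ge2$. The $R_k$ are algebraic integers, so (\ref{sep}) also forces
$kv(x)\le v((k+1)!)$ for some $k$ with $1\le k\le2n-2$. The right side is at
most $k/(p-1)$, and is zero for $p\ge2n$.
\hfill$\square$

\section{The zeros of $\tau_n$ modulo a prime}
From now on $n$ is large. For $p\ge5$ define the \emph{cluster}
$$
W_p=\{a\in\cZ:\ v_p(a)>0\}.
$$
The remaining zeros will be called \emph{unit zeros}. Let $m=m_p$. Since $2m<p$,
Proposition \ref{p5} at rank $m$ shows that $\tau_m$ is separable modulo $p$
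(for $m\le1$ this is trivial). By Proposition \ref{p1}(b) there are $N_m$ unit
zeros if $m\not\equiv1\pmod3$, and $N_m-1$ otherwise. Each is a simple zero
modulo $p$. Hence \emph{every unit zero is fixed by $I_p$}.

Call a prime $p$ \emph{admissible} if
$$
p=2n+1-2\omega,\qquad 3n/2<p<2n,\qquad \omega\equiv\epsilon\pmod3 .
$$
These are the primes of $(3n/2,2n)$ in one nonzero class modulo $3$. For them
$m=n-2\omega\not\equiv1\pmod3$. Therefore $p\nmid\tau_m(0)$ and
$|W_p|=N_n-N_m=p\omega$.

To describe this cluster, put $E=z^2+2w$, which has weight $2$. Put
$\beta_k=2k(2k-1-2n)$, and define
\begin{equation}\label{Phi}
\Phi_{k+1}=E\Phi_k-2z\beta_k\Phi_{k-1}+\beta_k\beta_{k-1}\Phi_{k-2},
\qquad\Phi_0=1,\quad\Phi_{-1}=\Phi_{-2}=0 .
\end{equation}
By (\ref{ode}), the coefficient of $\lambda^{2k}$ in $y_a$ is
$c_0\Phi_k/(\beta_1\cdots\beta_k)$. Set $\Phi=\Phi_\omega$. It is monic of
degree $\omega$ in $E$. Its monomials have weight at most $2\omega$ and
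congruent to $2\omega$ modulo $3$. Note that
\begin{equation}\label{beta}
\beta_\omega=-2\omega p,\qquad\beta_k\equiv-4k(\omega-k)\pmod p .
\end{equation}
Let $\cO$ be the valuation ring of the maximal unramified extension of $\qq_p$,
with residue field $\kk=\overline{\mathbb F}_p$. Let $\cO_W$ be the ring of
functions $a\mapsto G(a,w_a)$ on $W_p$, where $G\in\cO[z,w]$. It is a free
$\cO$-module of rank $p\omega$.

\begin{prop}\label{p6}
Let $p$ be admissible.
\begin{enumerate}
\item[(a)] The functions $\Phi$ and $z^p$ lie in $p\cO_W$, and
$\cO_W/p\cO_W=\kk[z,E]/(\Phi,z^p)$. In particular $v(a)\ge1/p$ on $W_p$.
\item[(b)] On the zeros of $T_n$, the wild inertia group at $p$ has exactly
$q=(\omega-\epsilon)/3$ orbits of length $p$. They consist of cubes of elements
of $W_p$. All other zeros are fixed.
\end{enumerate}
\end{prop}

\noindent Proof.\quad
(a) Solving (\ref{rec}) downwards divides only by numbers prime to $p$. So each
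$c_j$ lies in $\cO_W$.

Suppose that $v(c_0(a))>0$ for some $a\in W_p$. The factor $(k+1)(2n-k)$ is a
unit for $0\le k\le2\omega-2$, so (\ref{rec}) gives $v(c_j)>0$ for $j<2\omega$.
Thus $P_a$ reduces to $\lambda^{2\omega}\bar P$, with $\bar P$ monic of degree
$m-1$. The coefficients of $\lambda^{2\omega+2i-1}$ in $y_a$ vanish for
$1\le i\le m$. They involve only $h_k$ with $k\le p-2$, and these are
$p$-integral. So the determinant (\ref{det}) of rank $m$ reduces to zero at $a$.
This contradicts $p\nmid\tau_m(0)$. Hence $c_0$ is a unit of $\cO_W$.

The coefficient of $\lambda^{2\omega}$ in $y_a$ lies in $\cO_W$, so (\ref{beta})
gives $\Phi\in p\cO_W$. Next put $s_k=\sum_r\lambda_r^{-k}$. The series
$\log(y_a/c_0)=\theta-\sum s_k\lambda^k/k$ has no odd power below
$\lambda^{2n+1}$, so $s_1=a$ and $s_p=0$. Now $s_1^p-s_p$ is $p$ times an
integer polynomial in the $c_j/c_0$. Hence $z^p\in p\cO_W$.

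Thus $\kk[z,E]/(\Phi,z^p)$ maps onto $\cO_W/p\cO_W$. Both have dimension
$p\omega$, so the map is an isomorphism.

(b) By Proposition \ref{p1}(c), the valuations of the nonzero elements of $W_p$
add up to $\omega$. If $\epsilon=0$, it follows that all of them equal $1/p$.

Let $\epsilon=1$, so that $\omega=3q+1$. Setting $z=0$ in (\ref{Phi}), we find
that $\Phi(0,0)=0$ and that the coefficient of $E$ in $\Phi(0,E)$ is
$$
\prod_{l=0}^{q-1}\beta_{3l+2}\ \sum_{i=0}^q\ \prod_{l=0}^{i-1}\beta_{3l+1}
\prod_{l=i}^{q-1}\beta_{3l+3}.
$$
By (\ref{beta}) and the Chu--Vandermonde identity, the sum is congruent to
$$
(-36)^qq!\sum_{i=0}^q\binom qi(\tfrac13)_i(\tfrac13)_{q-i}
=(-36)^qq!\,(\tfrac23)_q .
$$
So the coefficient is a unit. The local factor of $\cO_W$ at $z=E=0$ therefore
has rank $p$. By (\ref{rot}) it contains the zero $a=0$. Its other $p-1$ zeros
form an $I_p$-stable set. Their valuations have an integer sum, which is
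therefore at least $1$. Consequently the remaining $3pq$ elements of $W_p$ have
valuation exactly $1/p$.

In both cases $T_n$ has $pq$ zeros of valuation $3/p$. Each of them is wildly
ramified, and $pq<p^2$, so their wild inertia orbits have length $p$. The wild
inertia group is a pro-$p$ group. It therefore fixes the stable set of $p-1$
zeros pointwise, as well as the unit zeros.
\hfill$\square$

\smallskip
We next show that a set of zeros, averaged over its conjugates, meets the
clusters in nearly the expected proportion. For $F\subset\cZ$ put
$$
\vartheta=|F|/N,\qquad D_p(F)=|F\cap W_p|-\vartheta|W_p| .
$$
Put $\delta_p=1/p$ for admissible $p$, and $\delta_p=1/N$ otherwise. Then
$v_p(a)\ge\delta_p$ on $W_p$. In the second case this holds because $a$ has
degree at most $N$.

\begin{prop}\label{p7}
Let $\cF$ be the set of Galois conjugates of a subset of $\cZ$, and let
$r=|\cF|$. Then
\begin{equation}\label{energy}
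\sum_{F\in\cF}\ \sum_{5\le p<2n}\delta_pD_p(F)^2\log p\ll r|F|\log n .
\end{equation}
\end{prop}

\noindent Proof.\quad
Put $e_F=1_F-\vartheta$, so that $\sum_ae_F(a)=0$ and
$\|e_F\|^2:=\sum_ae_F(a)^2\le|F|$. The kernel $\sum_Fe_F(a)e_F(b)$ is Galois
invariant. Applying the product formula to each orbit of pairs gives
$$
\sum_F\sum_{a\ne b}e_F(a)e_F(b)\log|a-b|
=\sum_F\sum_p\log p\sum_{a\ne b}e_F(a)e_F(b)v_p(a-b).
$$
Spread the charge $e_F(a)$ uniformly over the circle of radius $1/(22n^3)$
about $a$. By Proposition \ref{p5} the discs do not overlap. A distribution of
total charge zero has nonnegative logarithmic energy. Hence each $F$ contributes
at most $\|e_F\|^2\log(22n^3)$ to the left side.

On the right side only primes $p<2n$ contribute, and the inner sum equals
$$
\int_0^{1/(p-1)}\Big(\sum_B\Big(\sum_{a\in B}e_F(a)\Big)^2-\|e_F\|^2\Big)dt .
$$
Here $B$ runs over the classes of the relation $v_p(a-b)\ge t$. For $p\ge5$ and
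$0<t\le\delta_p$, the cluster $W_p$ is one of these classes, unless it is empty.
Since $\sum_{p<2n}\log p/(p-1)\ll\log n$, the result follows.
\hfill$\square$

\section{The sums $\{S_\phi(F)\}$}
Put $L=\lfloor n/\log^2n\rfloor$. Let $\cP$ be the set of admissible primes with
$L/8\le\omega\le L/4$. The prime number theorem for progressions, with its
classical error term \cite{Da00}, gives
\begin{equation}\label{P}
\sum_{p\in\cP}\log p\sim L/8 .
\end{equation}
In this section $F$ is a set of nonzero elements of $\cZ$ with $\zeta F=F$ and
$|F|\le N/2$. We assume that one of the following holds.
\begin{enumerate}
\item[(A)] $F$ is Galois stable.
\item[(B)] Distinct conjugates of $F$ are disjoint, and $|F|>n\log^2n$.
\end{enumerate}
The conjugates of $F$ have the same properties. Our aim is to show that $F$ is
empty. For $\phi\in\zz[z,w]$ define the algebraic integer
$$
S_\phi(F)=\sum_{a\in F}a\,c_0(a)^2\phi(a,w_a).
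$$
Call $p\ge5$ \emph{good} for $F$ if $F$ is stable under $I_p$, and \emph{bad}
otherwise. In case (A) every such prime is good. In case (B), $p$ is good
whenever $F$ contains a unit zero, because $I_p$ fixes that zero. Thus
\begin{equation}\label{bad}
p\text{ bad for }F\quad\Longrightarrow\quad F\subset W_p,\qquad
D_p(F)=\vartheta(N-|W_p|)\ge\vartheta(N_{m_p}-1).
\end{equation}

\begin{prop}\label{p8}
If $\phi$ is a monomial of weight at most $L$, then $S_\phi(F)=0$.
\end{prop}

\noindent Proof.\quad
Suppose not. Then $\Pi=\prod_{F\in\cF}S_\phi(F)$ is a nonzero rational integer.
By (\ref{crude}) and Proposition \ref{p4},
\begin{equation}\label{up}
\frac1r\log|\Pi|\le\frac{2n}3\log\frac{\pi n}4+o(n).
\end{equation}

For a lower bound put $J=\lfloor2n/3\rfloor$. For odd $p\le\sqrt n$, take
$s=\lceil\log n/\log p\rceil$ in (\ref{padic}). This gives
$$
v_p(S_\phi(F))\ge v_p(J!)-O(\log n/\log p).
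$$
For $\sqrt n<p<2n$, Proposition \ref{p3} with $s=1$ gives
$$
v_p(S_\phi(F))>\max\Big(\frac{2n}{3p}-1,\ 0\Big).
$$
If $p$ is good for $F$, the left side is an integer, and so is at least
$\max(v_p(J!),1)$. If $p$ is bad, it falls short of this number by at most $1$.

We bound the total loss from bad primes, averaged over $F\in\cF$.
\begin{itemize}
\item The primes $p\le n/20$ cost at most $n/20+o(n)$.
\item A prime $p\in(n/20,2n)$ with $m_p<n/1000$ satisfies
$|n+\frac12-kp|<n/1000+\frac12$ for some $k$ with $1\le k\le20$. By the prime
number theorem these primes cost at most $n/100$.
\item For any other bad prime, (\ref{bad}) gives $D_p(F)\gg\vartheta n^2$. By
(\ref{energy}) and $\delta_p\ge1/N$, their average cost is
$O(n^2\log n/|F|)$. Bad primes occur only in case (B), so this is $o(n)$.
\end{itemize}
Consequently
\begin{align*}
\frac1r\log|\Pi|&\ge\log J!-v_2(J!)\log2+\sum_{J<p<2n}\log p-0.06n-o(n)\\
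&=\frac{2n}3\log\frac{en}3-0.06n-o(n).
\end{align*}
Since $\frac23\log\frac{4e}{3\pi}=0.095\ldots$, this contradicts (\ref{up}).
\hfill$\square$

\begin{prop}\label{p9}
Let $p\in\cP$ be good for $F$. Then $F\cap W_p$ is either empty or equal to
$W_p\setminus\{0\}$.
\end{prop}

\noindent Proof.\quad
Define the polynomial
$$
g(z,w)=\sum_{b\in F}b\,c_0(b)^2K(z,w;b,w_b).
$$
By (\ref{rep}), $g(a,w_a)=a\,1_F(a)$ for $a\in\cZ$. By Proposition \ref{p8}, the
weight of $g$ is at most $d:=2n-3-L$. By (\ref{rot}),
$g(\zeta z,\zeta^2w)=\zeta g(z,w)$.

\smallskip\noindent\emph{Integrality.}
According to (\ref{K}), $g$ is a sum of terms
$$
\pm\frac{C_i(z,w)}{(k+1)!}\sum_{b\in F}b\,c_0(b)c_j(b)(z-b)^k,
\qquad i+j+k=2n-2 .
$$
The coefficients of the inner sum are fixed by $I_p$, and have positive
valuation by Proposition \ref{p3}. So they lie in $p\cO$. From (\ref{rec}),
$pC_i$ is always $p$-integral, and $C_i$ itself is $p$-integral for $i<2\omega$.
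If $k+1\ge p$, then $i\le2\omega-2$ and $v((k+1)!)=1$. Hence $g\in\cO[z,w]$.

From now on we reduce modulo $p$ and work in $\kk[z,E]$. The polynomial
$g^2-zg$ vanishes on $W_p$, so Proposition \ref{p6}(a) gives
\begin{equation}\label{idem}
g^2\equiv zg\pmod{(\Phi,z^p)}.
\end{equation}

\smallskip\noindent\emph{Differentiation.}
The derivation $\xi=\Phi_E\partial_z-\Phi_z\partial_E$ annihilates $\Phi$ and
$z^p$. Apply it to (\ref{idem}), multiply by $2g-z$, and use (\ref{idem}) again.
The result is
$$
z\,(z\,\xi g-g\,\xi z)\in(\Phi,z^p).
$$
This polynomial has weight at most $d+2\omega-1$, which is less than $p$ because
$4\omega\le L$. Division by $\Phi$ in the variable $E$ does not raise the
weight. The remainder is thus a multiple of $z^p$ of weight less than $p$, and
so is zero. Hence
\begin{equation}\label{const}
z\,\xi g-g\,\xi z\equiv0\pmod\Phi .
\end{equation}

\smallskip\noindent\emph{The branches at infinity.}
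Put $z=-t^2/8$. By (\ref{Phi}) and (\ref{beta}), the part of $\Phi_k$ of top
degree in $(t,E)$ satisfies
$$
\Phi_{k+1}=E\Phi_k-k(\omega-k)t^2\Phi_{k-1}.
$$
This is the recurrence for Sylvester's tridiagonal determinant. So the top part
of $\Phi$ is $\prod_{l=0}^{\omega-1}(E-(\omega-1-2l)t)$. (Up to scaling,
$\Phi=0$ is the spectral curve of the quartic oscillator of \cite{BeB98},
reduced modulo $p$.) The factors are distinct, so Hensel's lemma gives
$$
\Phi=\prod_{l=0}^{\omega-1}(E-E_l(t)),\qquad
E_l(t)\in(\omega-1-2l)t+\kk[[1/t]] .
$$
The symmetry of $\Phi$ and the uniqueness of each branch imply that
$E_l(\zeta^2t)=\zeta^2E_l(t)$.

Put $U_l=g(z,E_l)/z\in\kk((1/t))$. By (\ref{const}), $dU_l/dt=0$. Also
$U_l(\zeta^2t)=U_l(t)$. So all exponents of $t$ in $U_l$ are multiples of $3p$.
They are at most $2d<3p$, and hence $U_l\in\kk[[1/t]]$.

By (\ref{idem}), $U_l^2-U_l$ is $z^{p-2}$ times an element integral over
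$\kk[z]$. So $U_l$ is integral over $\kk[z]$. The elementary symmetric functions
of the $U_l$ lie in $\kk(z)$, hence in $\kk[z]$. They are bounded at infinity,
hence constant. Therefore each $U_l$ is constant. Since $z^{2-p}$ is not
integral over $\kk[z]$, this constant is $0$ or $1$.

\smallskip\noindent\emph{The constants agree.}
For $c=0,1$ let $\Phi^{(c)}=\prod_{U_l=c}(E-E_l)$, and let $\omega_c$ be its
degree in $E$. This is the monic greatest common divisor of $\Phi$ and $g-cz$
over $\kk(z)$. By Gauss's lemma it lies in $\kk[z,E]$ and divides $g-cz$ there.
Thus $z\in(\Phi^{(0)},\Phi^{(1)})$, and so
$$
\min(\omega_0,\omega_1)\ge\dim\kk[z,E]/(\Phi^{(0)},\Phi^{(1)})
=\deg_z\Res_E(\Phi^{(0)},\Phi^{(1)})=\tfrac12\omega_0\omega_1 .
$$
The last equality holds because each difference $E_l-E_{l'}$ has degree $1$ in
$t$. As $\omega_0+\omega_1=\omega>4$, one of the $\omega_c$ is zero.

So $\Phi$ divides $g$ or $g-z$ modulo $p$. By Proposition \ref{p6}(a), $g$ or
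$g-z$ lies in $p\cO_W$. In the first case $v(a)\ge1$ for all $a\in W_p\cap F$.
In the second, $v(a)\ge1$ for all $a\in W_p\setminus F$. But for $a\ne0$,
Proposition \ref{p5} gives $v(a)=v(a-\zeta a)<1$.
\hfill$\square$

\begin{prop}\label{p10}
The set $F$ is empty.
\end{prop}

\noindent Proof.\quad
Suppose not. For every $p\in\cP$ and every conjugate of $F$ we have
$|D_p(F)|\ge\vartheta p\omega/2$. For good $p$ this follows from Proposition
\ref{p9} and $\vartheta\le\frac12$. For bad $p$ it follows from (\ref{bad}),
since $N_{m_p}\sim n^2/2$.

Now (\ref{energy}) and (\ref{P}) give $\vartheta^2nL^3\ll|F|\log n$, that is,
$|F|\ll\log^7n$. In particular $|F|\le L$. Proposition \ref{p8} then gives
$$
\sum_{a\in F}a\,c_0(a)^2a^l=0\qquad(l=0,\dots,|F|-1).
$$
The weights $a\,c_0(a)^2$ are nonzero, so this contradicts the nonvanishing of
the Vandermonde determinant.
\hfill$\square$

\section{The Galois group}
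Let $G$ be the Galois group of $T_n$ over $\qq$, acting on its zeros
$x_1,\dots,x_M$. The nonzero zeros of $Q_n$ are the cube roots of the $4x_i$.

\begin{prop}\label{p11}
The group $G$ is primitive.
\end{prop}

\noindent Proof.\quad
If $G$ were intransitive, the cube roots of the elements of a smallest orbit
would form a nonempty set $F$ of type (A). This contradicts Proposition
\ref{p10}. Suppose then that $G$ has blocks of size $b$, with $1<b<M$. Let $F$
be the set of the $3b$ cube roots of the elements of one block. There are three
cases.

\smallskip\noindent\emph{Case $b\le3n/2$.}
Let $p$ be admissible. If a block contains a point fixed by the wild inertia
group, that group stabilizes the block. It then fixes the block pointwise,
because $b<p$. So the $pq$ moved points of Proposition \ref{p6}(b) form a union
of blocks, and $b\mid q$.

Since $p=2n+1-2\epsilon-6q$, all admissible primes lie in one class modulo $6b$.
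Their number is asymptotic to $n/(4\log n)$, which forces $b\ll\log n$. By the
Siegel--Walfisz theorem \cite{Da00}, one class modulo $6b$ then contains at most
$(1+o(1))n/(2\varphi(6b)\log n)$ primes of $(3n/2,2n)$. This is a contradiction,
as $\varphi(6b)\ge4$.

\smallskip\noindent\emph{Case $b>3n/2$ and $|F|\le n\log^2n$.}
Let $p\in\cP$. There are fewer than $p$ blocks, so the wild inertia group
stabilizes each of them. Each of its $q$ orbits of length $p$ thus lies in one
block. Also $\vartheta|W_p|\le p(n\log^2n)L/(4N)\le p/2$. A block containing
$k\ge1$ of these orbits therefore has $D_p(F)\ge3pk-p/2\ge pk$. Summing over the
blocks gives $\sum_FD_p(F)^2\ge p^2q$. Now (\ref{energy}) and (\ref{P}) yield
$nL^2\ll n^2\log n$, which is false.

\smallskip\noindent\emph{Case $|F|>n\log^2n$.}
Here $F$ is of type (B), contrary to Proposition \ref{p10}.
\hfill$\square$

\smallskip
We now use a theorem of Liebeck and Saxl \cite{LS91}, which rests on the
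classification of finite simple groups. Suppose a primitive group of degree $M$
has a nonidentity element moving fewer than $M/3$ points. Then the group lies
between $A_l^{\,j}$ and $S_l\wr S_j$ for some $l$ and $j$, in the product action
on $k$-element subsets of an $l$-element set. Here $M=\binom lk^j$, and we may
take $1\le k\le l/2$.

\medskip\noindent
Proof of the Theorem.\quad
(i) Take $p\in\cP$. By Proposition \ref{p6}(b), $G$ contains an element of order
$p$ that moves at most $pq=o(M)$ points. So the theorem just quoted applies.
Since $p$ divides $|G|$ and $j\le\log_2M<p$, we have $l\ge p>3n/2$. Then
$\binom l2>M$, which forces $k=j=1$. Hence $G\supseteq A_M$.

Choose a prime in $(n,2n)$ congruent to $2n-1$ modulo $4$. By Proposition
\ref{p1}(c), $\disc T_n$ has odd valuation at this prime. It is therefore not a
square in $\qq$ or in $\qq(\zeta)$. So $T_n$ has Galois group $S_M$ over both
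fields.

(ii) Let $\mathbb L=\qq(\zeta,x_1,\dots,x_M)$, and let $R\subset\mathbb F_3^M$
consist of the vectors $(k_i)$ for which $\prod(4x_i)^{k_i}$ is a cube in
$\mathbb L$. This subspace is stable under $S_M$. By Kummer theory it suffices
to show that $R=0$.

Choose a prime $p=2n+1-2\omega$ in $(3n/2,2n)$ with $3\nmid\omega$. By
Proposition \ref{p1}(c), $\prod4x_i$ has valuation $\omega$, so it is not a cube
in $\qq(\zeta)$. Since $S_M$ has no quotient of order $3$, it is not a cube in
$\mathbb L$. Thus $R$ contains no nonzero constant vector.

Suppose that $R$ contains a nonconstant vector. Subtracting its image under a
suitable transposition shows that some $x_i/x_j$ with $i\ne j$ is a cube in
$\mathbb L$. By symmetry, all such ratios are cubes. Let $a_1,a_2\in\cZ$ have
distinct nonzero cubes, so that $a_1/a_2\in\mathbb L$. The stabilizer $S_{M-2}$
of $a_1^3$ and $a_2^3$ acts on $a_1/a_2$ through a character of order dividing
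$3$, which must be trivial. Hence
\begin{equation}\label{ratio}
a_1/a_2\in\qq(\zeta,a_1^3,a_2^3).
\end{equation}

On the other hand, there are $a_1\in\cZ\setminus\{0\}$ and $\sigma\in I_p$ such
that $\sigma$ fixes $a_1^3$ but not $a_1$. For otherwise every $I_p$-orbit of
zeros of $T_n$ would lift bijectively to an $I_p$-orbit in $\cZ$. The product
over each orbit would then have valuation in $3\zz$, contrary to
$3\nmid\omega$. Take $a_2$ to be a unit zero. Then $\sigma$ fixes $\zeta$ and
$a_2$, so $a_2^3\ne a_1^3$. It fixes the field in (\ref{ratio}) pointwise but
moves $a_1/a_2$. This contradiction shows that $R=0$.
\hfill$\square$

\section{Applications}
Let $n\ge n_0$. By Proposition \ref{p5} and the Theorem, the splitting field of
$T_n$ is an explicit $S_M$-extension of $\qq$ that is unramified at every prime
$p\ge2n$. Its ramified primes are thus at most $5\sqrt M$.

The zeros of $Q_n$ are the poles with residue $-1$ of the rational solution of
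PII. The nonzero ones come in triples $\{\alpha,\zeta\alpha,\zeta^2\alpha\}$. By
part (ii), each triple can be rotated by an automorphism that fixes $\mathbb L$
and all the other triples. One pole chosen from each triple therefore gives $M$
numbers that are linearly independent over $\mathbb L$.

Finally, a proportion $2/(3M)$ of the elements of $C_3\wr S_M$ are cycles of
length $3M$. By Chebotarev's theorem, $Q_n/z^\epsilon$ is irreducible modulo $p$
for this proportion of the primes $p\equiv1\pmod3$.

\end{document}
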